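\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{problem}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}

\title{Unramified correspondences and rank one shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bogomolov and Tschinkel conjectured that every curve of genus at least
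two over $\overline{\F}_p$ is universal, in the sense that its finite
\'etale covers dominate all curves. For $p\geq 5$ we prove this for
curves with an automorphism which fixes a rational point, is inverted
by Frobenius, and has either order $3$, or order $p$ and conductor $2$
at that point. The quotient curve may have any genus. The proofs apply
the residue theorem to differentials made from rank one shtukas. The
general conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraic closure of $\F_p$. By a \emph{curve} we mean a
smooth proper connected curve over $k$. Write $X\Rightarrow X'$ if
some connected finite \'etale cover of $X$ admits a nonconstant map to
$X'$, and call $X$ \emph{universal} if $X\Rightarrow X'$ for every
curve $X'$. We are concerned with the following conjecture from
\cite{BT}.

\begin{problem}\label{problem}
Show that every curve of genus at least $2$ over $k$ is universal.
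\end{problem}

Universality is a strong property. It implies, for instance, that
every abelian variety over $k$ is an isogeny factor of the Jacobian of
an \'etale cover of $X$.

Bogomolov and Tschinkel treated hyperelliptic curves \cite{BT}, and
Poonen extended their method to other Galois covers of curves of low
genus \cite{Poonen}. Over $\overline{\mathbb{Q}}$, Buonerba has
recently proved the universality of every curve of genus at least $2$
with a Galois map to $\P^1$ \cite{Buonerba}. The method of \cite{BT}
starts from a map to an elliptic curve with a multiple fiber, and uses
isogenies to spread the multiplicity over any prescribed finite set.
We give a substitute for this step when the base has arbitrary genus.

Our results fall short of a solution of Problem \ref{problem}. They
require a multiple fiber, and also a condition on the action of
Frobenius which we do not know how to remove. We assume throughout
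that $p\geq 5$, and $q$ denotes a power of $p$.

\begin{thm}\label{T:aut}
Let $X$ be a curve of genus at least $2$ defined over $\F_q$, and let
$\gamma$ be a $k$-automorphism of $X$ which fixes a point
$P\in X(\F_q)$ and whose Frobenius conjugate is $\gamma^{-1}$. Then
$X$ is universal in each of the following cases.
\begin{enumerate}
\item[$(i)$] The order of $\gamma$ is $3$.
\item[$(ii)$] The order of $\gamma$ is $p$, and its conductor (that
is, its ramification jump) at $P$ is $2$.
\end{enumerate}
\end{thm}

This follows from two statements about arbitrary maps, in which only
the target needs to be defined over $\F_q$. The first concerns wild
ramification. Put $\wp(a)=a^p-a$, and write $K_P$ for the completion
of the function field of a curve at a closed point $P$.

\begin{thm}\label{T:wild}
Let $Y$ be a curve defined over $\F_q$, let $v\in Y(\F_q)$, and let
$t$ be an $\F_q$-rational uniformizer at $v$. Let $c\in k^\times$
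satisfy $c^q=-c$. If $h:X\to Y$ is a nonconstant map such that
$c\,h^*(t)^{-2}\in\wp(K_P)$ for every $P\in h^{-1}(v)$, then $X$ is
universal.
\end{thm}

For the second, let $J$ be the Jacobian of $Y$, with Frobenius
endomorphism $F$ and Weil pairing $e_2$ on $J[2]$. Given
$\eta\in J(\F_q)[2]$, choose $\delta\in J(k)$ with $2\delta=\eta$ and
set
$$
\langle\eta\rangle=e_2(F\delta-\delta,\eta)\in\{\pm1\}.
$$
This is the Tate pairing of $\eta$ with itself. It is independent of
$\delta$ because $e_2$ is $F$-invariant.

\begin{thm}\label{T:triple}
Let $Y$ be a curve of genus at least $1$ defined over $\F_q$, let
$v\in Y(\F_q)$, and let $h:X\to Y$ be a nonconstant map such that the
divisor $h^*v$ is divisible by $3$. Then $X$ is universal in each of
the following cases.
\begin{enumerate}
\item[$(i)$] $q\equiv 2\pmod 3$.
\item[$(ii)$] $q\equiv 1\pmod 3$, and $\langle\eta\rangle=-1$ for some
$\eta\in J(\F_q)[2]$. The latter holds whenever
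$\#J(\F_q)\equiv 2\pmod 4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:equations}
Let $Y$ be any curve of positive genus defined over $\F_q$.
\begin{enumerate}
\item[$(i)$] If $q\equiv2\pmod 3$ and $\varphi\in k(Y)$ has a simple
zero at an $\F_q$-point, then the cover $y^3=\varphi$ of $Y$ is
universal.
\item[$(ii)$] If $\varphi\in\F_q(Y)$ has a double pole at an
$\F_q$-point and $c^{q-1}=-1$, then the cover $y^p-y=c\varphi$ of $Y$
is universal.
\end{enumerate}
\end{cor}

Both theorems are proved by parametrizing, by an \'etale cover of $Y$,
line bundles which satisfy an equation involving their Frobenius twist
and a moving point. A section of such a bundle and its Frobenius twist
give a differential with just three poles, counted with multiplicity.
The residue theorem for this differential then produces a map to a
hyperelliptic curve. This is carried out in \S\ref{S:wild} and
\S\ref{S:prym}.

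\begin{rem}
The line bundles in question are variants of the rank one shtukas of
Drinfeld \cite{Drinfeld}. Their relation to theta functions was
developed by Anderson \cite{Anderson}, and those of \S\ref{S:prym} are
rank one Hermitian shtukas of the kind studied by Feng, Yun, and Zhang
\cite{FYZ}. The relation among three residues in \S\ref{S:prym} is a
form of Fay's trisecant identity \cite{Fay}. The proofs below use no
results from these works.
\end{rem}

\begin{notation}\label{N}
If a curve $Y$ has a given model $Y_0$ over $\F_q$ and $S$ is a
$k$-scheme, we put $Y_S=Y_0\times_{\F_q}S$. We write $\sigma$ for the
endomorphism of $Y_S$ which is the identity on $Y_0$ and the $q$-th
power map on $S$, and we write $\LL^\sigma$ and $e^\sigma$ for the
pullbacks by $\sigma$ of a line bundle and a section. On the Picard
scheme, $\LL\mapsto\LL^\sigma$ is the Frobenius endomorphism $F$. A
morphism $x:S\to Y$ is identified with its graph, a divisor on $Y_S$.
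The canonical bundle of $Y$, and its pullback to $Y_S$, are denoted by
$\Omega_Y$.
\end{notation}

\section{Unramified correspondences}\label{S:corr}

\begin{pg}
The material of this section is essentially that of \cite{BT}. Taking
fiber products shows that the relation $\Rightarrow$ is transitive.

Let $X\to B$ be a nonconstant map of curves and $B'\to B$ a Galois
cover. If this cover splits completely over $K_P$ for every closed
point $P\in X$, then the normalization of any component of
$X\times_BB'$ is \'etale over $X$, so $X\Rightarrow B'$. When $B'\to B$
is tame, Abhyankar's lemma shows that it is enough for each fiber of
$X\to B$ to be divisible by the corresponding ramification index of
$B'\to B$. We use these facts without further comment.
\end{pg}

\begin{lem}\label{L:elliptic}
Let $m$ be prime to $p$, and let $X\to E$ be a nonconstant map to a
curve of genus $1$ having a fiber divisible by $m$. Then
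$X\Rightarrow B'$ for every Galois cover $B'\to\P^1$ whose ramification
indices divide $m$.
\end{lem}

\begin{proof}
Take the image of the multiple fiber as the origin of $E$. Choose a
nonconstant map $E\to\P^1$, and let $S\subset E$ be the preimage of the
branch locus of $B'$. Choose a finite field over which $E$, its origin,
and all points of $S$ are defined. The \'etale isogeny $F-1:E\to E$
kills $S$. Pulling it back to $X$ gives an \'etale cover of $X$ with a
map to $E$ whose fibers over $S$ are all divisible by $m$. Now compose
with $E\to\P^1$.
\end{proof}

\begin{prop}[Bogomolov--Tschinkel]\label{P:hyper}
Every hyperelliptic curve $H$ of genus at least $2$ is universal.
\end{prop}

\begin{proof}
Let $E\to\P^1$ be the double cover branched at four of the branch
points of $H\to\P^1$. The normalization $H_1$ of a component of
$H\times_{\P^1}E$ is \'etale over $H$, and $H_1\to E$ has a double fiber
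above a fifth branch point. Any curve $X'$ has a separable map to $\P^1$
with ramification indices at most $2$ \cite[Proposition 8.1]{Fulton}.
Apply Lemma \ref{L:elliptic} to its Galois closure.
\end{proof}

The next lemma will keep our families of line bundles from lying in a
theta divisor.

\begin{lem}\label{L:coset}
Let $A$ be an abelian variety over $\F_q$ and $W\subsetneq A_k$ a closed
subset. For all large $n$, no coset of $A(\F_{q^n})$ in $A(k)$ is
contained in $W$.
\end{lem}

\begin{proof}
We may assume that $a=\dim A>0$ and that $W$ is a divisor. Embed $A$ in
$\P^r$ over $\F_q$. All translates of $W$ have the same degree $d$. Put
$Q=q^n$. An affine variety over $k$ of pure dimension $a-1$ and degree
at most $d$ has at most $dQ^{a-1}$ points with coordinates in $\F_Q$, as
one sees by slicing each component along a nonconstant coordinate.
Hence a coset has at most $(r+1)dQ^{a-1}$ points in $W$, whereas it has
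at least $(\sqrt Q-1)^{2a}$ points in all.
\end{proof}

\section{Proof of Theorem \ref{T:wild}: a triple pole}\label{S:wild}

Let $Y$, $v$, $t$, and $c$ be as in Theorem \ref{T:wild}, and let $g$ be
the genus of $Y$.

\begin{prop}\label{P:wild}
There exist a connected finite \'etale cover $x:Z\to Y$ and a
nonconstant function $w\in k(Z)$ such that, for every closed point
$z\in Z$,
$$
cw^2\equiv
\begin{cases}
0&\text{if }x(z)\neq v,\\
c\,x^*(t)^{-2}&\text{if }x(z)=v
\end{cases}
\qquad\text{modulo }\wp(K_z).
$$
\end{prop}

\begin{proof}
The hypotheses are preserved if $q$ is replaced by an odd power of
itself. Consider the morphism
$$
\Pic^g(Y)\to\Pic^{2g}(Y),\qquad \LL\mapsto\LL\otimes\LL^\sigma .
$$
Using $v$ to identify both sides with $J$, this is the \'etale isogeny
$1+F$. Its kernel is the group of $\F_q$-points of the quadratic twist
of $J$. Let $W\subsetneq\Pic^g(Y)$ be the closed subset where $\LL(-v)$
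has a nonzero section. By Lemma \ref{L:coset}, after passing to a large
odd power of $q$ we may assume that no fiber of $1+F$ is contained in
$W$.

Pull back $1+F$ along the map $Y\to\Pic^{2g}(Y)$ sending $x$ to
$\Omega_Y(3v-x)$, and let $x:Z\to Y$ be a component whose image in
$\Pic^g(Y)$ is not contained in $W$. On $Y_Z$ there is a line bundle
$\LL$ of relative degree $g$ with, Zariski locally on $Z$, an
isomorphism
\begin{equation}\label{E:unitary}
\LL\otimes\LL^\sigma\simeq\Omega_Y(3v-x).
\end{equation}

Put $K=k(Z)$. On $Y_K$ we have $\chi(\LL)=1$ and $H^0(\LL(-v))=0$, so
$\LL$ has a section $e$, unique up to a scalar, which does not vanish
at $v$. By (\ref{E:unitary}), the product $\omega=e\otimes e^\sigma$ is
a differential on $Y_K$, well-defined up to $K^\times$, whose only pole
is a triple pole at $v$. Its residue there is zero, so
\begin{equation}\label{E:expansion}
\omega=\omega_0\,(1+wt+0\cdot t^2+\cdots)\,t^{-3}dt
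\end{equation}
with $\omega_0\in K^\times$. This defines $w\in K$.

Fix $z\in Z$ and let $R\subset K_z$ be the valuation ring. The formula
$$
\ell\bigl(a_0(1+a_1t+a_2t^2+\cdots)\bigr)=a_1^2-2a_2
$$
defines a homomorphism $\ell:K_z[[t]]^\times\to(K_z,+)$. It carries
$R[[t]]^\times$ into $R$, and it satisfies
$\ell(\phi^\sigma)=\ell(\phi)^q$ and $\ell(t-s)=s^{-2}$ for
$s\in K_z^\times$. By (\ref{E:expansion}) we have
$\ell(t^3\omega/dt)=w^2$.

Choose the isomorphism (\ref{E:unitary}) over $R$, and let $b$ be a
generator of $\LL$ over $R[[t]]$, the completion of $Y_R$ along $v$.
Since $v$ and $t$ are rational over $\F_q$, the map $\sigma$ acts on
$R[[t]]$ by raising coefficients to the $q$-th power. Thus
$$
b\otimes b^\sigma=\rho\,t^{-3}dt,
$$
where $\rho\in R[[t]]$ is an equation for the graph of $x$. If
$x(z)\neq v$ then $\rho$ is a unit. If $x(z)=v$ then $\rho$ is a unit
multiple of $t-s$, where $s=x^*t$. Writing $e=\phi b$ with
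$\phi\in K_z[[t]]^\times$, we obtain
$$
w^2=\ell(\phi)+\ell(\phi)^q+\ell(\rho).
$$
Since $c^q=-c$, it follows that
$$
cw^2=c\ell(\phi)-\bigl(c\ell(\phi)\bigr)^q+c\ell(\rho)
\equiv c\ell(\rho)\quad\text{modulo }\wp(K_z).
$$
By Hensel's lemma $R\subset\wp(K_z)$, and the two congruences follow.

Finally, if $x(z)=v$ then $s$ is a uniformizer at $z$, so
$cs^{-2}\notin\wp(K_z)$. Therefore $w$ is not constant.
\end{proof}

\begin{pg}
To prove Theorem \ref{T:wild}, let $X_1$ be a component of
$X\times_YZ$. It is finite \'etale over $X$. By Proposition
\ref{P:wild} and the hypothesis on $h$, the pullback of $cw^2$ to $X_1$
lies in $\wp(K_P)$ for every closed point $P\in X_1$. Applying the
splitting criterion of \S\ref{S:corr} to $w:X_1\to\P^1$, we get
$X_1\Rightarrow H$, where $H$ is the curve
$$
y^p-y=cw^2 .
$$
This curve is a double cover of the $y$-line, of genus
$(p-1)/2\geq2$. Proposition \ref{P:hyper} completes the proof.\qed
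\end{pg}

\begin{rem}
When $Y$ is an elliptic curve in short Weierstrass form with origin
$v$, the function $w$ is, up to normalization, the slope of the chord
joining a point to its Frobenius image. The identity for $w^2$ in the
proof is then the addition formula.
\end{rem}

\section{Prym varieties and three residues}\label{S:prym}

\begin{pg}\label{prymsetup}
Let $Y$ be a curve of genus $g\geq2$ defined over $\F_q$, let
$v\in Y(\F_q)$, and let $\eta\in J(\F_q)$ have order $2$. Let
$\pi:C\to Y$ be the corresponding \'etale double cover, $\beta$ its
involution, and $u,\beta u\in C(k)$ the points over $v$. The genus of
$C$ is $2g-1$. Put
$$
\varepsilon=-\langle\eta\rangle,\qquad N=q-\varepsilon .
$$
The cover $\pi$ has two forms over $\F_q$, which are quadratic twists
of each other. We choose the one for which $Fu=u$ if $\varepsilon=1$,
and the one for which $Fu=\beta u$ if $\varepsilon=-1$.

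We use the following facts from \cite{Mumford1} and \cite{Mumford2}.
The kernel of $\Nm:\Pic(C)\to\Pic(Y)$ is smooth and has two components:
the Prym variety $P^+$, of dimension $g-1$, and its complement $P^-$.
For every $x\in C(k)$ the class $x-\beta x$ lies in $P^-$. For
$\xi\in J[2]$, the class $\pi^*\xi$ lies in $P^+$ if and only if
$e_2(\xi,\eta)=1$.

Let $M=\Nm^{-1}(\Omega_Y\otimes\eta(v))$. This is a torsor under the
kernel of $\Nm$, and it is stable under $F$. Each $\LL\in M$ has
$\chi(\LL)=1$ and
$\LL\otimes\beta^*\LL\simeq\Omega_C(u+\beta u)$.
\end{pg}

\begin{lem}\label{L:swap}
Frobenius interchanges the two components of $M$.
\end{lem}

\begin{proof}
Let $\kappa$ be a theta characteristic of $Y$ and let $2\delta=\eta$.
Then $L=\pi^*(\kappa+\delta)+u$ lies in $M$, and
$$
FL-L=\pi^*(F\kappa-\kappa)+\pi^*(F\delta-\delta)+(Fu-u).
$$
Put $Q_\kappa(\eta)=(-1)^{h^0(\kappa+\eta)+h^0(\kappa)}$. The
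Riemann--Mumford relation \cite{Mumford1} says that
$Q_{\kappa+\xi}(\eta)=Q_\kappa(\eta)e_2(\xi,\eta)$ for $\xi\in J[2]$. As
$F\eta=\eta$, we have $Q_{F\kappa}(\eta)=Q_\kappa(\eta)$, so the first
summand lies in $P^+$. The second lies in $P^-$ exactly when
$\varepsilon=1$, and the third exactly when $\varepsilon=-1$. Hence
$FL-L\in P^-$.
\end{proof}

\begin{prop}\label{P:prym}
There exist a connected finite \'etale cover $x:Z\to C$ and a
nonconstant function $f\in k(Z)$ such that, coefficient by coefficient,
$$
\dv(f)\equiv 2x^*(\beta u)-2x^*(u)\pmod N,
\qquad \dv(1-f)\equiv0\pmod 2 .
$$
\end{prop}

The proof occupies the rest of this section.

\begin{pg}\label{construction}
Replacing $q$ by an odd power of itself does not change $\varepsilon$
or the choice of form, and it replaces $N$ by a multiple. We are
therefore free to do so, and we assume in particular that $N>2$.

Let $M^0$ be a component of $M$. By Lemma \ref{L:swap} the Lang map
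$\LL\mapsto\LL^\sigma\otimes\LL^{-1}$ sends $M^0$ to $P^-$. It is finite
\'etale and surjective, and its fibers are the orbits of $P^+(\F_q)$.

Let $W\subset M^0$ be the closed subset where $\LL(-u)$ or
$\LL(-\beta u)$ has a nonzero section. The divisor of such a section
pushes forward to a member of $|\Omega_Y\otimes\eta|\simeq\P^{g-2}$, and
each member arises from only finitely many effective divisors on $C$.
Thus $\dim W\leq g-2<\dim M^0$. By Lemma \ref{L:coset} we may assume
that no fiber of the Lang map is contained in $W$.

Pull back the Lang map along $C\to P^-$, $x\mapsto x-\beta x$, and let
$x:Z\to C$ be a component whose image in $M^0$ is not contained in $W$.
On $C_Z$ we get a line bundle $\LL$ with, Zariski locally on $Z$,
isomorphisms
\begin{equation}\label{E:shtuka}
\LL^\sigma\simeq\LL(x-\beta x),\qquad
\LL\otimes\beta^*\LL\simeq\Omega_C(u+\beta u).
\end{equation}

Put $K=k(Z)$. By the choice of $Z$ we have $H^1(C_K,\LL)=0$, and
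$H^0(C_K,\LL)$ is spanned by a section $e$ which vanishes at neither $u$
nor $\beta u$. Using (\ref{E:shtuka}), form the differential
$$
\omega=e^\sigma\otimes\beta^*e\in
H^0\bigl(C_K,\Omega_C(u+\beta u+x-\beta x)\bigr).
$$
Let $r_u$, $r_{\beta u}$, and $r_x$ be its residues at the indicated
points. The first two are nonzero and the sum of the three is zero. We
define
\begin{equation}\label{E:f}
f=-\frac{r_u}{r_{\beta u}},\qquad\text{so that}\qquad
1-f=-\frac{r_x}{r_{\beta u}} .
\end{equation}
The function $f$ is unchanged if $e$ or the isomorphisms
(\ref{E:shtuka}) are multiplied by elements of $K^\times$.

Now fix a closed point $z\in Z$, with local ring $R$ and valuation
$\nu$. Choose the isomorphisms (\ref{E:shtuka}) over $R$, and take $e$
to be a generator of the free $R$-module $H^0(C_R,\LL)$. The
restriction of a section of a line bundle on $C_R$ to an $R$-point has a
well-defined valuation. Put
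$$
i=\nu(e(u)),\qquad j=\nu(e(\beta u)).
$$
\end{pg}

\begin{lem}\label{L:valf}
We have
$$
\nu(f)=\varepsilon N(i-j)+
\begin{cases}
-2&\text{if }x(z)=u,\\
2&\text{if }x(z)=\beta u,\\
0&\text{otherwise.}
\end{cases}
$$
In the last case, if $i=j$ then $\nu(r_{\beta u})=(q+1)i$.
\end{lem}

\begin{proof}
The value of $e^\sigma$ at $Fu$ is the Frobenius pullback of the value
of $e$ at $u$, and similarly for $\beta u$. Hence the values of $\omega$
at $u$ and $\beta u$, as a section of $\Omega_C(u+\beta u+x-\beta x)$,
have valuations
$$
(qi+j,\ qj+i)\ \text{ if }\varepsilon=1,\qquad
\bigl((q+1)j,\ (q+1)i\bigr)\ \text{ if }\varepsilon=-1 .
$$
In both cases the first minus the second is $\varepsilon N(i-j)$.

It remains to find the residues of local generators of this line
bundle. If $x(z)\notin\{u,\beta u\}$, then the four sections
$u,\beta u,x,\beta x$ of $C_R$ are disjoint, since $\beta$ has no fixed
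point, and these residues are units. If $x(z)=u$, let $t$ be a
uniformizer of $C$ at $u$ and put $t'=\beta^*t$ and $s=x^*t$. Since $x$
is \'etale, $\nu(s)=1$. Generators near $u$ and $\beta u$ are
$$
\frac{dt}{t(t-s)}\qquad\text{and}\qquad\frac{(t'-s)\,dt'}{t'},
$$
with residues $-1/s$ and $-s$. This contributes $-2$ to $\nu(f)$. The
case $x(z)=\beta u$ is symmetric.
\end{proof}

Lemma \ref{L:valf} gives the first congruence of Proposition
\ref{P:prym}. As $N>2$, it also shows that $f$ is nonconstant. In
particular $r_x\neq0$.

\begin{lem}\label{L:even}
If $x(z)\notin\{u,\beta u\}$, then $\nu(r_x)$ is even.
\end{lem}

\begin{proof}
The $R$-module $V=H^0(C_R,\LL(x))$ is free of rank $2$. Evaluation along
$x$ and along $\beta x$ gives linear forms $\lambda,\mu:V\to R$,
well-defined up to units. The Frobenius map of $R$ is flat, so the
cohomology of $\LL^\sigma$ is the Frobenius pullback of that of $\LL$.
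By (\ref{E:shtuka}) we therefore have
$$
\ker\lambda=H^0(\LL)=Re,\qquad
\ker\mu=H^0(\LL(x-\beta x))=Re^\sigma .
$$
The value of $\beta^*e$ at $x$ is the value of $e$ at $\beta x$. Since
the four sections $u,\beta u,x,\beta x$ are disjoint, it follows that
$$
\nu(r_x)=\nu(\lambda(e^\sigma))+\nu(\mu(e)).
$$

Choose a basis of $V$. The vectors $e$ and $e^\sigma$ are primitive, so
$\lambda=\alpha\det(e,\cdot)$ and $\mu=\alpha'\det(e^\sigma,\cdot)$,
where $\alpha$ and $\alpha'$ generate the images of $\lambda$ and $\mu$.
Thus
\begin{equation}\label{E:rx}
\nu(r_x)=\nu(\alpha)+\nu(\alpha')+2\nu(\det(e,e^\sigma)).
\end{equation}
On the other hand, there are exact sequences of $R$-modules of finite
length
\begin{gather*}
0\to R/\alpha\to H^1(\LL)\to H^1(\LL(x))\to0,\\
0\to R/\alpha'\to H^1(\LL^\sigma)\to H^1(\LL(x))\to0 .
\end{gather*}
Let $n$ and $n'$ be the lengths of $H^1(\LL)$ and $H^1(\LL(x))$. Then
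$H^1(\LL^\sigma)$ has length $qn$, so
$$
\nu(\alpha)+\nu(\alpha')=(q+1)n-2n' .
$$
This is even because $q$ is odd, and (\ref{E:rx}) gives the lemma.
\end{proof}

\begin{pg}
We can now prove the second congruence. Since $N$ is even, Lemma
\ref{L:valf} shows that $\nu(f)$ is even. If $\nu(f)\neq0$, then
$\nu(1-f)$ is either $0$ or $\nu(f)$, and so is even. If $\nu(f)=0$,
then Lemma \ref{L:valf} and the inequality $N>2$ force
$x(z)\notin\{u,\beta u\}$ and $i=j$. Then $\nu(r_{\beta u})=(q+1)i$ is
even, and so is $\nu(r_x)$ by Lemma \ref{L:even}. By (\ref{E:f}),
$\nu(1-f)$ is even. This proves Proposition \ref{P:prym}.\qed
\end{pg}

\section{Proof of Theorem \ref{T:triple}}\label{S:triple}

\begin{lem}\label{L:six}
In the situation of Paragraph \ref{prymsetup}, suppose that $3$ divides
$N$. If $h:X\to Y$ is nonconstant and $h^*v$ is divisible by $3$, then
$X$ is universal.
\end{lem}

\begin{proof}
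Take $Z$ and $f$ as in Proposition \ref{P:prym}, and let $X_1$ be a
component of $X\times_YZ$. It is finite \'etale over $X$, and the
pullbacks of $u$ and $\beta u$ to $X_1$ are divisible by $3$. Since $6$
divides $N$, the divisor of $f$ on $X_1$ is divisible by $6$. That of
$1-f$ is divisible by $2$. Adjoining a sixth root of $f$ and a square
root of $1-f$ therefore gives an \'etale cover of $X_1$. It maps
nonconstantly to the curve $y^2=1-w^6$, which has genus $2$, and
Proposition \ref{P:hyper} applies.
\end{proof}

\begin{lem}\label{L:eta}
Let $Y$ be a curve of genus at least $2$ defined over $\F_q$, and let
$v\in Y(\F_q)$. For some odd $n$ there is a connected finite \'etale
cover $Y'\to Y$ defined over $\F_{q^n}$, with a rational point above
$v$, whose Jacobian has an $\F_{q^n}$-point $\eta$ of order $2$ with
$\langle\eta\rangle=1$.
\end{lem}

\begin{proof}
We repeatedly replace $q$ by odd powers of itself. First arrange that
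$F$ has $2$-power order on $J[2]$, and hence is unipotent there. For odd
$n$ the endomorphism $1+F+\dots+F^{n-1}$ is then invertible on $J[2]$.
Its degree $\#J(\F_{q^n})/\#J(\F_q)$ is thus odd, and it tends to
infinity with $n$. So we may assume that $J(\F_q)$ has a quotient
$\Z/l\Z$ with $l$ an odd prime. Geometric class field theory
\cite[Chapter VI]{Serre} gives a connected \'etale $\Z/l\Z$-cover
$Y'\to Y$, defined over $\F_q$ together with its group action, in which
$v$ splits completely.

Let $J'$ be the Jacobian of $Y'$. Then $J'[2]=U_0\oplus U_1$, where
$U_0\simeq J[2]$ is the space of invariants of $\Z/l\Z$ and $U_1$ has no
invariants. Both summands are stable under $F$, and both are nonzero
because $Y'$ has larger genus than $Y$. After another extension of odd
degree, $F$ is unipotent on $J'[2]$ and so has nonzero fixed vectors in
each. Its fixed space in $U_1$ is a nontrivial representation of
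$\Z/l\Z$ over $\F_2$, and hence has dimension at least $2$. Thus
$J'(\F_q)[2]$ has dimension at least $3$.

The expression $e_2(F\delta-\delta,\eta')$, where $2\delta=\eta$, is
bilinear in $\eta,\eta'\in J'(\F_q)[2]$. Identifying $\{\pm1\}$ with
$\F_2$, we see that $\eta\mapsto\langle\eta\rangle$ is a quadratic form
in at least three variables. It has a nontrivial zero by the
Chevalley--Warning theorem.
\end{proof}

\begin{pg}
We now prove Theorem \ref{T:triple}. If $Y$ has genus $1$, apply Lemma
\ref{L:elliptic} to a cyclic triple cover of $\P^1$ with four branch
points. Such a cover has genus $2$, so Proposition \ref{P:hyper} gives
the result. Assume then that $Y$ has genus at least $2$.

In case $(i)$, use Lemma \ref{L:eta} to replace $Y$ by $Y'$, $X$ by a
component of $X\times_YY'$, and $q$ by an odd power. We then have a
point $\eta$ of order $2$ with $\langle\eta\rangle=1$, so $N=q+1$ is
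divisible by $3$. In case $(ii)$ we are given $\eta$ with
$\langle\eta\rangle=-1$, so $N=q-1$ is divisible by $3$. In both cases
Lemma \ref{L:six} applies.

It remains to check the last assertion of $(ii)$. If
$\#J(\F_q)\equiv2\pmod4$, let $\eta$ be the unique rational point of
order $2$. The subspace $(F-1)J[2]$ is the orthogonal complement of the
fixed space of $F$ on $J[2]$, which is spanned by $\eta$. If
$\langle\eta\rangle=1$, we could therefore write
$F\delta-\delta=F\xi-\xi$ with $\xi\in J[2]$. Then $\delta-\xi$ would be
a rational point of order $4$, which is impossible.\qed
\end{pg}

\section{Deduction of Theorem \ref{T:aut} and Corollary
\ref{C:equations}}

\begin{pg}
In the situation of Theorem \ref{T:aut}, the quotient
$Y=X/\langle\gamma\rangle$ is defined over $\F_q$. The image $v$ of $P$
is rational, and $X\to Y$ is totally ramified over it.

Suppose $\gamma$ has order $3$. It acts on the cotangent line at $P$ by
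a primitive cube root of unity $\zeta$, and its Frobenius conjugate acts
by $\zeta^q$. Hence $q\equiv2\pmod3$. If $Y$ has positive genus, Theorem
\ref{T:triple}$(i)$ applies. If $Y=\P^1$, then $X\to Y$ has at least
four branch points, and $X\Rightarrow H$ for a cyclic triple cover $H$
branched at exactly four of them. As $H$ has genus $2$, we conclude by
Proposition \ref{P:hyper}.
\end{pg}

\begin{pg}\label{square}
Suppose $\gamma$ has order $p$ and conductor $2$ at $P$. Let $t_0$ be an
$\F_q$-rational uniformizer at $v$. Then $K_P=K_v(y)$, where
$$
\gamma y=y+1,\qquad y^p-y=ct_0^{-2}+c't_0^{-1},\qquad
c\in k^\times,\ c'\in k .
$$
The arithmetic Frobenius acts on $K_P$ because $P$ is rational. Since it
inverts $\gamma$, it carries $y$ to an element $y'$ with
$\gamma y'=y'-1$. Thus $y+y'\in K_v$, and so
$$
(c+c^q)t_0^{-2}+(c'+c'^q)t_0^{-1}\in\wp(K_v).
$$
The order of a pole of an element of $\wp(K_v)$ is divisible by $p$, so
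$c^q=-c$ and $c'^q=-c'$. In particular $c'/2c\in\F_q$, and the equation
$t^{-1}=t_0^{-1}+c'/2c$ defines an $\F_q$-rational uniformizer $t$. As
$ct^{-2}$ differs from $y^p-y$ by a constant, it lies in $\wp(K_P)$.
Theorem \ref{T:wild} now applies, and Theorem \ref{T:aut} is proved.\qed
\end{pg}

\begin{pg}
Corollary \ref{C:equations}$(i)$ is a special case of Theorem
\ref{T:triple}$(i)$. For $(ii)$, completing the square as in Paragraph
\ref{square} gives $a\in\F_q^\times$ and an $\F_q$-rational uniformizer
$t$ at the given pole such that $\varphi-at^{-2}$ is regular there.
Since $(ca)^q=-ca$, Theorem \ref{T:wild} applies with $ca$ in place of
$c$.\qed
\end{pg}

\begin{thebibliography}{99}

\bibitem{Anderson} G.~W. Anderson, \emph{Rank one elliptic $A$-modules
and $A$-harmonic series}, Duke Math. J. \textbf{73} (1994), 491--542.

\bibitem{BT} F. Bogomolov and Y. Tschinkel, \emph{Unramified
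correspondences}, in Algebraic number theory and algebraic geometry,
Contemp. Math. \textbf{300}, Amer. Math. Soc., 2002, 17--25.

\bibitem{Buonerba} F. Buonerba, \emph{Belyi maps with bounded
ramification and universal curves}, preprint, arXiv:2612.27302.

\bibitem{Drinfeld} V.~G. Drinfeld, \emph{Commutative subrings of certain
noncommutative rings}, Funct. Anal. Appl. \textbf{11} (1977), 9--12.

\bibitem{Fay} J.~D. Fay, \emph{Theta functions on Riemann surfaces},
Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{FYZ} T. Feng, Z. Yun, and W. Zhang, \emph{Higher Siegel--Weil
formula for unitary groups: the non-singular terms}, Invent. Math.
\textbf{235} (2024), 569--668.

\bibitem{Fulton} W. Fulton, \emph{Hurwitz schemes and irreducibility of
moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

\bibitem{Mumford1} D. Mumford, \emph{Theta characteristics of an
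algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. \textbf{4} (1971),
181--192.

\bibitem{Mumford2} D. Mumford, \emph{Prym varieties I}, in Contributions
to analysis, Academic Press, 1974, 325--350.

\bibitem{Poonen} B. Poonen, \emph{Unramified covers of Galois covers of
low genus curves}, Math. Res. Lett. \textbf{12} (2005), 475--481.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields},
Graduate Texts in Math. \textbf{117}, Springer, 1988.

\end{thebibliography}

\end{document}
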